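\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\X{\mathcal X}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}

\title{The logarithmic exponent for rich subsets at rational densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Im, Jiang, Liu and Tran constructed, for all $p<q$, an $n$-vertex graph of density $p/q+o(1)$ in which each set of linear size has $q$ vertices whose $(p+1)$-subsets all have $o(n)$ common neighbors. They obtained it as a color class of a set-coloring of $K_n$ in which every color has this property. We determine the best possible $o(n)$ term in their coloring theorem, up to a constant factor if $q=2$ and up to a factor $O((\log\log n)^2)$ otherwise. It is $\Theta(n/\sqrt{\log n})$ for $q=2$, but $n/(\log n)^{1-o(1)}$ for every $q\ge3$ and every $p$. The same holds for graphs of minimum degree $pn/q-O(1)$. The construction for $q\ge 3$ uses affine functions on a small cube, perturbed along a chain of subcubes.
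\end{abstract}

\section{Introduction}

{\em Dependent random choice} finds, in any dense graph, a large vertex set whose small subsets all have many common neighbors; see the survey of Fox and Sudakov \cite{FS}. In an $n$-vertex graph of positive density, it gives a set of $\eps n$ vertices in which any bounded number of vertices have $n^{1-O(1/\log(1/\eps))}$ common neighbors. Kostochka and Sudakov \cite{KS} showed, with a graph of density $1/2$ on the hypercube, that the size of the set and the number of common neighbors cannot both be made linear.

Im, Jiang, Liu and Tran \cite{IJLT} extended this to every rational density. Call a vertex set $U$ of a graph $G$ \emph{$(p,q,m)$-rich} if among any $q$ vertices of $U$ some $p+1$ have at least $m$ common neighbors in $G$.

\begin{theorem}[\cite{IJLT}]\label{thm:old}
For all integers $1\le p<q$ there are $n$-vertex graphs of edge density $p/q+o(1)$ in which every $(p,q,m)$-rich set of size $\Omega(n)$ has $m=o(n)$.
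\end{theorem}

They also showed that this fails at any larger density. \cref{thm:old} comes from a Ramsey-type statement. A \emph{$(q,p)$-coloring} of $K_n$ consists of $q$ spanning subgraphs, the \emph{color classes}, which cover each edge exactly $p$ times. For $\eps\ge q/n$, let $R_{p,q}(n,\eps)$ be the largest $m$ such that in every $(q,p)$-coloring of $K_n$, some color class has a $(p,q,m)$-rich set of size at least $\eps n$. The general theorem of \cite{IJLT} says that $R_{p,q}(n,\eps)=o(n)$ for fixed $\eps$, without specifying a rate. For $q=2$, the hypercube graph of \cite{KS} gives the upper bound $n/(\log n)^{1/4-o(1)}$.

In this paper we find the correct power of $\log n$ for all $p$ and $q$, together with the dependence on $\eps$. The power does not depend on $p$, and it changes exactly once, between $q=2$ and $q=3$.

\begin{theorem}\label{thm:main}
For all integers $1\le p<q$ there are $c,C,\eps_0>0$ such that the following holds for sufficiently large $n$. Let $q/n\le\eps\le\eps_0$ and $\gamma=\log(1/\eps)/\log n$.
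\begin{itemize}
\item[(i)] If $q=2$, then $c\sqrt\gamma\, n\le R_{p,q}(n,\eps)\le C\sqrt\gamma\, n$.
\item[(ii)] If $q\ge3$, then $c\gamma n\le R_{p,q}(n,\eps)\le C\gamma\log^2(2/\gamma)\, n$.
\end{itemize}
\end{theorem}

Thus for small fixed $\eps$ we have $R_{1,2}(n,\eps)=\Theta(n/\sqrt{\log n})$, while $R_{p,q}(n,\eps)=n/(\log n)^{1-o(1)}$ for $q\ge3$. We have not been able to decide whether the factor $\log^2(2/\gamma)$ in (ii) can be removed.

Our color classes are almost regular, and our lower bounds use only a degree condition (see Theorems~\ref{thm:upper} and~\ref{thm:lower}). We therefore get the following strengthening of \cref{thm:old}.

\begin{corollary}\label{cor:graph}
For all integers $1\le p<q$ there are $n$-vertex graphs with all degrees $pn/q+O(1)$ in which every $(p,q,m)$-rich set of size $\Omega(n)$ has
\[
m=O\Big(\frac{n}{\sqrt{\log n}}\Big)\ \text{ if } q=2,\qquad m=O\Big(\frac{n(\log\log n)^2}{\log n}\Big)\ \text{ if } q\ge3.
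\]
Among graphs with these degrees, the first bound is best possible and the second is best possible up to the factor $(\log\log n)^2$.
\end{corollary}

The degree condition matters here. Just below density $p/q$, common neighborhoods can be far smaller.

\begin{theorem}\label{thm:below}
For all integers $1\le p<q$ and every $\theta<p/q$ there is $c>0$ such that, for sufficiently large $n$, some $n$-vertex graph of minimum degree at least $\theta n$ has the following property. If $q/n\le \eps\le1/2$ and $\gamma=\log(1/\eps)/\log n$, then every $(p,q,m)$-rich set of size at least $\eps n$ has
\[
m\le 8qn\exp\Big(-\frac{c}{\gamma\log\log n}\Big).
\]
\end{theorem}

For small $\eps$, dependent random choice guarantees $m\ge n\exp(-O(1/\gamma))$, so the exponent is sharp up to a factor $O(\log\log n)$. Letting $\theta$ tend to $p/q$ slowly, we see that the term $o(n)$ in \cref{thm:old} can be replaced by $n^{1-1/(\omega\log\log n)}$ for any prescribed $\omega=\omega(n)\to\infty$.

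\cref{thm:main} also applies to a question of Frieze and Reed (see \cite{KR}). A graph on at least $s$ vertices is \emph{$(s,m)$-rich} if any $s$ of its vertices have at least $m$ common neighbors. They asked whether every $2$-coloring of $K_n$ has a monochromatic $(s,\Omega(n))$-rich subgraph. This was refuted in \cite{KS}, and a variant for $(q,q-1)$-colorings was refuted in \cite{IJLT}. A $(q,m)$-rich graph has at least $m$ vertices, so taking $\eps=1/\log n$ improves both results.

\begin{corollary}
For every $q\ge2$ there is $C>0$ such that, for sufficiently large $n$, some $(q,q-1)$-coloring of $K_n$ has no monochromatic $(q,m)$-rich subgraph, where $m=Cn\sqrt{\log\log n/\log n}$ if $q=2$ and $m=Cn(\log\log n)^3/\log n$ if $q\ge3$.
\end{corollary}

\paragraph{Proof sketch.}
The graphs of \cite{IJLT} are built on complex spheres. For \cref{thm:main} we use words over $\Z_q$ instead. A vertex is a pair $(x,i)$ of a word and a position, and the edge between $(x,i)$ and $(y,j)$ gets color $x(j)+y(i)$. What we need is a small family of words in which every dense subfamily contains $q$ words that are pairwise different in all but a $\delta$-fraction of the positions. By concentration of measure, the family of all words of length about $\delta^{-2}$ will do. This gives $\delta=O(1/\sqrt{\log n})$.

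For $q\ge3$ we keep roughly the same length, but use only $\exp(\delta^{-1-o(1)})$ words. Each word consists of $\delta^{-1-o(1)}$ independent blocks, and each block is described by $O(\log(1/\delta))$ bits. A tensorization argument reduces the problem to bounding the variance of certain Lipschitz functions of one block. The third word is now decisive. A word can exchange letters with a second word on a set $I$ and, independently, with a third word outside $I$. It follows that the effect on our functions of changing a word on $I$ hardly depends on the letters outside $I$. This lets us apply the Efron--Stein inequality to one subcube at a time, and we get almost the variance bound that fully independent letters would give.

The lower bounds use the Gaussian threshold rounding of Karger, Motwani and Sudan \cite{KMS}. For $q=2$ we add the chaining argument of Arora, Rao and Vazirani \cite{ARV} and Lee \cite{Lee}, organized around expected maxima as in the notes of Barak and Steurer \cite{BS}. For fixed $\eps$ one could instead quote the antipodal form of their theorem in \cite{ACMM}; we give a proof in order to obtain the dependence on $\eps$.

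\paragraph{Organization.}
\cref{sec:prelim} contains the concentration tools. The upper and lower bounds in \cref{thm:main} and Corollary~\ref{cor:graph} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and \cref{thm:below} is proved in \cref{sec:below}.

\paragraph{Notation.}
Write $[n]=\{1,\dots,n\}$ and $\Z_q=\Z/q\Z$. Logarithms are natural unless a base is shown, and $\gamma$ always means $\log(1/\eps)/\log n$. From now on, implicit constants depend only on $q$.

A \emph{word} on a finite set $\Omega$ of \emph{positions} is an element of the group $\Z_q^\Omega$. We identify $t\in\Z_q$ with the constant word $t$. For $I\subseteq\Omega$, the word $1_I$ is the indicator of $I$, and $\|I\|=|I|/|\Omega|$. For words $x_1,\dots,x_q$, let $\err(x_1,\dots,x_q)$ be the fraction of positions at which some two of them agree. The tuple is \emph{rainbow} if this fraction is zero. A real function $g$ on a set of words is \emph{Lipschitz} if $|g(x)-g(y)|\le\|\{j:x(j)\ne y(j)\}\|$ for all $x,y$.

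\section{Preliminaries}\label{sec:prelim}

We use the following standard facts about Gaussian vectors.

\begin{fact}\label{fact:gauss}
Let $\xi$ be a standard Gaussian vector in $\R^d$.
\begin{itemize}
\item[(a)] If $F\colon\R^d\to\R$ is $\kappa$-Lipschitz in the Euclidean norm and $E$ is an event of positive probability, then
$\big|\E[F(\xi)\mid E]-\E F(\xi)\big|\le\kappa\sqrt{2\log(1/\Pr(E))}$.
\item[(b)] The maximum of at most $n$ linear forms in $\xi$, each of variance at most $\kappa^2$, is $\kappa$-Lipschitz and has expectation at most $\kappa\sqrt{2\log n}$.
\end{itemize}
\end{fact}

Both bounds follow by Jensen's inequality from the estimate $\E e^{a(F-\E F)}\le e^{a^2\kappa^2/2}$, which holds for all real $a$ and all $\kappa$-Lipschitz $F$ \cite[Theorem 5.5]{BLM}.

Let $\mu$ be a probability measure on $\Z_q^\Omega$ with support $S$. Functions $g_1,\dots,g_q\colon S\to\R$ are \emph{admissible} if
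\[
g_1(x_1)+\dots+g_q(x_q)\le\err(x_1,\dots,x_q)\qquad\text{for all }x_1,\dots,x_q\in S.
\]
For $\lambda,\eta>0$, we say that $\mu$ is \emph{$(\lambda,\eta)$-good} if $\prod_r\E_\mu e^{\lambda g_r}\le e^{\lambda\eta}$ for all admissible $g_1,\dots,g_q$. This is a version for $q$ functions of Maurey's property $(\tau)$ \cite{Mau}, and it passes to products by his argument. We view elements of $S^K$ as words on $\Omega\times[K]$.

\begin{lemma}\label{lem:tensor}
If $\mu$ is $(\lambda,\eta)$-good, then every $A\subseteq S^K$ with $\mu^K(A)\ge\eps$ contains words $x_1,\dots,x_q$, not necessarily distinct, with
\[
\err(x_1,\dots,x_q)\le\eta+\frac{q\log(1/\eps)}{\lambda K}.
\]
\end{lemma}

\begin{proof}
For a $q$-tuple of elements of $S^k$, let $D_k$ be the sum of $\err$ over the $k$ blocks. We show by induction on $k$ that if $h_1,\dots,h_q\colon S^k\to\R$ satisfy $\sum_rh_r(x_r)\le D_k(x_1,\dots,x_q)$ for all tuples, then $\prod_r\E e^{\lambda h_r}\le e^{\lambda\eta k}$.

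This is trivial for $k=0$. Let $k\ge1$. For fixed $a_1,\dots,a_q\in S^{k-1}$, the functions $x\mapsto h_r(a_r,x)-D_{k-1}(a_1,\dots,a_q)/q$ are admissible. Hence the functions
\[
h_r'(a)=\lambda^{-1}\log\E_{x\sim\mu}e^{\lambda h_r(a,x)}-\eta/q
\]
satisfy the hypothesis for $k-1$. Since $\prod_r\E e^{\lambda h_r}=e^{\lambda\eta}\prod_r\E e^{\lambda h'_r}$, the induction is complete.

Let $D\in[0,K]$ be the minimum of $D_K$ on $A^q$, and let each $h_r$ equal $D/q$ on $A$ and $-K$ elsewhere. We obtain $\eps^qe^{\lambda D}\le e^{\lambda\eta K}$, which is the required bound on $D/K$.
\end{proof}

We will verify goodness by estimating variances.

\begin{lemma}\label{lem:criterion}
Let $0<\lambda\le1$. Suppose that all admissible Lipschitz functions $g_1,\dots,g_q$ satisfy
\[
\sum_r\Var_\mu g_r\le\frac{s+\eta}{\lambda},\qquad\text{where } s=-\sum_r\E_\mu g_r.
\]
Then $\mu$ is $(\lambda,\eta)$-good.
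\end{lemma}

\begin{proof}
Let $g_1,\dots,g_q$ be admissible. Replace $g_1$ by the function
\[
x\mapsto\min_{x_2,\dots,x_q\in S}\Big(\err(x,x_2,\dots,x_q)-\sum_{r\ge2}g_r(x_r)\Big).
\]
It is Lipschitz, it is at least $g_1$, and the tuple stays admissible. Doing the same for $g_2,\dots,g_q$ in turn, we may assume that every $g_r$ is Lipschitz. In particular $|g_r-\E g_r|\le1$. As $e^z\le1+z+z^2$ for $|z|\le1$, we get
$\sum_r\log\E e^{\lambda g_r}\le-\lambda s+\lambda^2\sum_r\Var g_r\le\lambda\eta$.
\end{proof}

\section{Proof of the upper bounds in Theorem~\ref{thm:main}}\label{sec:upper}

We prove a statement about ordinary edge-colorings, which handles all $p$ at once. A vertex $w$ \emph{separates} a vertex set $Q$ if the edges from $w$ to $Q\setminus\{w\}$ have pairwise different colors.

\begin{theorem}\label{thm:upper}
Let $q\ge2$, let $n$ be sufficiently large, and let $L$ be an integer with $1\le L\le2\log\log n$. There is a coloring $\chi\colon E(K_n)\to\Z_q$ such that:
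\begin{itemize}
\item[(i)] every vertex lies in $n/q\pm2$ edges of each color;
\item[(ii)] for all $q/n\le\eps\le1/2$, every set of at least $\eps n$ vertices contains a $q$-set that is separated by all but at most $\delta n$ vertices, where $\delta=O(\sqrt\gamma)$ if $q=2$, and $\delta=O(2^{-L}+L^2\gamma)$ if $q\ge3$.
\end{itemize}
\end{theorem}

For $f\in\Z_q$, let $G_f$ consist of the edges with color in $\{f,\dots,f+p-1\}$. These graphs form a $(q,p)$-coloring, and their degrees are $pn/q\pm2p$. A vertex that separates $Q$ has at most $p$ neighbors in $Q$ in each $G_f$. So any $p+1$ vertices of the $q$-set in (ii) have at most $\delta n$ common neighbors in $G_f$. The upper bounds in \cref{thm:main} follow by taking $L=\lceil\log_2(2/\gamma)\rceil$, and those in Corollary~\ref{cor:graph} by taking $L=\lceil\log_2\log n\rceil$.

\paragraph{Construction 1.}
Let $\X$ be a multiset of words on $\Omega$ that is invariant under $x\mapsto x+1$, and let $\mu$ be the law of a uniform element of $\X$. Let $K\ge1$ satisfy
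\[
N:=|\X|^K\,|\Omega|\,K\le n.
\]
A \emph{label} is a pair $(x,i)$ with $x\in\X^K$ and $i\in\Omega\times[K]$. Counted with multiplicity, there are $N$ labels, and they split into groups of the form $\{(x+t,i):t\in\Z_q\}$. List the labels group by group, and label the vertices of $K_n$ by running cyclically through the list. Give color $x(j)+y(i)$ to an edge whose ends have labels $(x,i)$ and $(y,j)$.

\begin{lemma}\label{lem:coloring}
If $\mu$ is $(\lambda,\eta)$-good, then this coloring satisfies (i), and it satisfies (ii) with
\[
\delta=2\eta+\frac{4q\log(1/\eps)}{\lambda K}.
\]
\end{lemma}

\begin{proof}
For fixed $(x,i)$, the value $x(j)+y(i)$ runs through $\Z_q$ as $(y,j)$ runs through a group. Allowing for one incomplete group and for the vertex itself, we get (i).

Let $|U|\ge\eps n$. We may assume that $\delta<1$, since otherwise any $q$ vertices of $U$ will do. Each entry of the list is used at most $2n/N$ times, so $U$ uses at least $\eps N/2$ entries. Hence for some position $i$, the set $A$ of words $x$ such that $(x,i)$ labels a vertex of $U$ has $\mu^K(A)\ge\eps/2\ge\eps^2$. Lemma~\ref{lem:tensor} gives $x_1,\dots,x_q\in A$ with $\err(x_1,\dots,x_q)\le\delta/2<1$. These words are distinct, so there is a $q$-set $Q\subseteq U$ with labels $(x_1,i),\dots,(x_q,i)$.

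A vertex with label $(y,j)$ separates $Q$ whenever $x_1(j),\dots,x_q(j)$ are distinct. This fails for at most $\delta N/2$ entries of the list, and so for at most $\delta n$ vertices.
\end{proof}

\subsection{The case when \texorpdfstring{$q=2$}{q=2}}

\begin{proof}[Proof of \cref{thm:upper} for $q=2$]
Let $\Omega$ be a single point, $\X=\Z_2$ and $K=\lfloor\log n\rfloor$, so that $N=2^KK\le n$. Admissible Lipschitz functions satisfy $g_1(x)+g_2(x+1)\le0$, so $s\ge0$ in Lemma~\ref{lem:criterion}, and $\Var g_1+\Var g_2\le1$. Thus $\mu$ is $(\lambda,\lambda)$-good for every $0<\lambda\le1$. Lemma~\ref{lem:coloring} with $\lambda=\sqrt\gamma$ gives $\delta=O(\sqrt\gamma)$.
\end{proof}

\subsection{The case when \texorpdfstring{$q\ge3$}{q>2}}

\paragraph{Construction 2.}
Let $\Omega=\{0,1\}^L$. By a \emph{string} we mean a binary string $\sigma$ of length $0\le|\sigma|\le L$. We write $\tau\preceq\sigma$ if $\tau$ is a prefix of $\sigma$, allowing $\tau=\sigma$ and the empty string $\varnothing$. The strings $\sigma0$ and $\sigma1$ are the \emph{children} of $\sigma$ and are \emph{siblings} of each other. Let $I_\sigma\subseteq\Omega$ be the subcube of points with prefix $\sigma$, and write $1_\sigma$ for its indicator. For $i\in[L]$, let $e_i$ be the indicator of $\{j\in\Omega:j_i=1\}$. Define the subgroup
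\[
H_\sigma=\big\langle e_1,\dots,e_L,\ 1_\tau\ (\tau\preceq\sigma)\big\rangle\le\Z_q^\Omega .
\]
It contains the constant word $1=1_\varnothing$. As $1_{\sigma0}+1_{\sigma1}=1_\sigma$, we have
\begin{equation}\label{eq:child}
H_{\sigma0}=H_{\sigma1}=H_\sigma+\langle1_{\sigma1}\rangle.
\end{equation}
Choose $\ell\in\{0,\dots,L\}$, then a string $\sigma$ of length $\ell$, then $x\in H_\sigma$, each uniformly at random. Let $\mu$ be the law of $x$. Since $|H_\sigma|$ divides $q^{2L+1}$, the measure $\mu$ is uniform on a multiset $\X$ of size $(L+1)2^Lq^{2L+1}\le q^{5L}$. This multiset is invariant under $x\mapsto x+1$.

\begin{proof}[Proof of \cref{thm:upper} for $q\ge3$]
By Lemma~\ref{lem:variance} below and Lemma~\ref{lem:criterion}, $\mu$ is $(\lambda,2^{-L})$-good for $\lambda=1/(32q^4L)$. Use Construction 1 with $K=\lfloor\log n/(7L\log q)\rfloor$, so that $N\le q^{5LK}2^LK\le q^{7LK}\le n$. Then $\lambda K=\Omega(L^{-2}\log n)$, and Lemma~\ref{lem:coloring} gives $\delta=O(2^{-L}+L^2\gamma)$.
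\end{proof}

For the rest of this section, fix admissible Lipschitz functions $g_1,\dots,g_q$ on the support $\bigcup_\sigma H_\sigma$ of $\mu$. Write $\E_\sigma$ for the average over $x\in H_\sigma$, and put
\[
s=-\sum_r\E_\mu g_r,\qquad s_\sigma=-\sum_r\E_\sigma g_r .
\]
Averaging over the rainbow tuples $(x,x+1,\dots,x+q-1)$ shows that $s_\sigma\ge0$.

\begin{lemma}\label{lem:variance}
For each $r\in[q]$, we have $\Var_\mu g_r\le2^{-L}+32q^3Ls$.
\end{lemma}

By symmetry it suffices to treat $g:=g_1$. The proof rests on the next lemma, which is where three words are needed.

\begin{lemma}\label{lem:swap}
Let $\alpha,\beta\in H_\sigma$ be indicators of disjoint sets, and let $t,u\in\Z_q$. Then
\[
\E_\sigma\big|g(x+t\alpha+u\beta)-g(x+t\alpha)-g(x+u\beta)+g(x)\big|\le4q^2s_\sigma .
\]
\end{lemma}

\begin{proof}
For $a,b\in\{0,1\}$, consider the $q$-tuple
\[
\big(x+a\alpha+b\beta,\quad x+1+\beta-a\alpha,\quad x+2-\beta-b\beta,\quad x+3,\ \dots,\ x+q-1\big).
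\]
After subtracting $x$, its first three entries read $(a,1-a,2)$ on the support of $\alpha$, $(b,2,1-b)$ on the support of $\beta$, and $(0,1,2)$ elsewhere. So the tuple is rainbow. Let $Z_{ab}(x)$ be the sum over $r$ of the value of $g_r$ at its $r$-th entry. Then $Z_{ab}\le0$ by admissibility. Each entry is uniform in $H_\sigma$ when $x$ is, so $\E_\sigma|Z_{ab}|=s_\sigma$.

Only the first entry depends on both $a$ and $b$. Therefore
\[
Z_{11}-Z_{10}-Z_{01}+Z_{00}=g(x+\alpha+\beta)-g(x+\alpha)-g(x+\beta)+g(x),
\]
and the right side has mean absolute value at most $4s_\sigma$. For $t,u\in\{0,\dots,q-1\}$, the expression in the lemma is the sum of the values of this function at the $tu$ points $x+t'\alpha+u'\beta$ with $0\le t'<t$ and $0\le u'<u$. Each of these points is uniform in $H_\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Put
\[
T=\sum_\sigma2^{-|\sigma|}s_\sigma=(L+1)s,\qquad T_\sigma=\sum_{\tau\preceq\sigma}s_\tau .
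\]
The random string $\sigma$ of Construction 2 has a given prefix $\tau$ with probability at most $2^{-|\tau|}$. Hence $T_\sigma$ has mean at most $T$, while $s_\sigma$ has mean $s$.

With $t,t'$ independent and uniform in $\Z_q$, define
\[
\bar g(x)=\E_t\,g(x+t),\qquad v_I(x)=\Var_t\,g(x+t1_I)=\tfrac12\E_{t,t'}\big(g(x+t1_I)-g(x+t'1_I)\big)^2 .
\]
We use $v_I$ only on groups $H_\sigma$ that contain $1_I$. Since $\mu$ is invariant under adding constants,
\begin{equation}\label{eq:split}
\Var_\mu g=\E_\mu v_\Omega+\Var_\mu\bar g .
\end{equation}
We first show that adding a multiple of a suitable indicator has little effect on $v_I$ and $\bar g$.

\begin{claim}\label{cl:move}
Let $\beta\in H_\sigma$ be an indicator, and let $u\in\Z_q$.
\begin{itemize}
\item[(a)] If $1_I\in H_\sigma$ and $\beta$ vanishes on $I$, then $\E_\sigma|v_I(x+u\beta)-v_I(x)|\le4q^2\|I\|s_\sigma$.
\item[(b)] $\E_\sigma|\bar g(x+u\beta)-\bar g(x)|\le4q^2s_\sigma$.
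\end{itemize}
\end{claim}

\begin{poc}
(a) Fix $t,t'$ and let $\Delta(x)=g(x+t1_I)-g(x+t'1_I)$. As $g$ is Lipschitz, $|\Delta|\le\|I\|$, and so
\[
\tfrac12\big|\Delta(x+u\beta)^2-\Delta(x)^2\big|\le\|I\|\cdot|\Delta(x+u\beta)-\Delta(x)|.
\]
By Lemma~\ref{lem:swap} with $\alpha=1_I$, applied at the uniform point $x+t'1_I$, the last factor has mean at most $4q^2s_\sigma$. Now average over $t$ and $t'$.

(b) Apply Lemma~\ref{lem:swap} with $\alpha=1-\beta$ at the point $x+t\beta$. It shows that
\[
g(x+t+u\beta)-g(x+t)\qquad\text{and}\qquad g(x+(t+u)\beta)-g(x+t\beta)
\]
differ by at most $4q^2s_\sigma$ in mean absolute value. Averaged over $t$, the first expression is $\bar g(x+u\beta)-\bar g(x)$ and the second is zero.
\end{poc}

Let $P_\sigma$ consist of $\sigma$ and the siblings of all nonempty prefixes of $\sigma$. The subcubes $I_\rho$ with $\rho\in P_\sigma$ partition $\Omega$, and their indicators lie in $H_\sigma$. Write $v_\rho$ for $v_{I_\rho}$. The next claim lets us pass from one group to another.

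\begin{claim}\label{cl:change}
If $\tau$ is a child of $\sigma$ and $\rho\in P_\sigma$, then
\[
|\E_\tau v_\rho-\E_\sigma v_\rho|\le4q^32^{-|\rho|}s_\tau\qquad\text{and}\qquad|\E_\tau\bar g-\E_\sigma\bar g|\le4q^3s_\tau .
\]
\end{claim}

\begin{poc}
Suppose that $H_\tau=H_\sigma+\langle\beta\rangle$. If $x\in H_\sigma$ and $u\in\Z_q$ are independent and uniform, then $x+u\beta$ is uniform in $H_\tau$. Also $H_\sigma$ has index at most $q$ in $H_\tau$. So every function $F$ on $H_\tau$ satisfies
\[
|\E_\tau F-\E_\sigma F|\le\E_u\E_\sigma|F(x+u\beta)-F(x)|\le q\,\E_u\E_\tau|F(x+u\beta)-F(x)| .
\]
By Claim~\ref{cl:move} for the group $H_\tau$, it remains to find such a $\beta$ which is an indicator vanishing on $I_\rho$. If $\rho\ne\sigma$, take $\beta=1_{\sigma1}$ and use \eqref{eq:child}. If $\rho=\sigma$, take
\[
\beta=e_{|\sigma|+1}-1_{\sigma1}.
\]
This is the indicator of $\{j\notin I_\sigma:j_{|\sigma|+1}=1\}$, and $H_\tau=H_\sigma+\langle\beta\rangle$ because $e_{|\sigma|+1}\in H_\sigma$.
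\end{poc}

We also need a form of the Efron--Stein inequality \cite{ES}.

\begin{claim}\label{cl:ES}
If $I$ is the disjoint union of sets $J_1,\dots,J_k$ whose indicators lie in $H_\sigma$, then $\E_\sigma v_I\le\sum_i\E_\sigma v_{J_i}$.
\end{claim}

\begin{poc}
Expand $g$ in the characters $\psi$ of $H_\sigma$. By Parseval's identity, $\E_\sigma v_I=\sum_{\psi(1_I)\ne1}|\hat g(\psi)|^2$, and likewise for each $J_i$. If $\psi(1_I)\ne1$, then $\psi(1_{J_i})\ne1$ for some $i$.
\end{poc}

We now bound the first term of \eqref{eq:split}. Let $a_\sigma=\E_\sigma v_\sigma$. If $|\sigma|=L$, then $a_\sigma\le4^{-L}$ since $g$ is Lipschitz. If $|\sigma|<L$, then Claims~\ref{cl:change} and~\ref{cl:ES}, together with \eqref{eq:child}, give
\[
a_\sigma\le\E_{\sigma0}v_\sigma+4q^32^{-|\sigma|}s_{\sigma0}\le\sum_{\tau\in\{\sigma0,\sigma1\}}\big(a_\tau+4q^32^{-|\tau|}s_\tau\big).
\]
Fix $\sigma$ and iterate this inequality down to length $L$, starting from each $\rho\in P_\sigma$. No string is met twice, and there are $2^L$ strings of length $L$. Hence
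\begin{equation}\label{eq:tree}
\sum_{\rho\in P_\sigma}a_\rho\le2^{-L}+4q^3T .
\end{equation}

Let $\rho\in P_\sigma$, and let $\sigma'$ be the prefix of $\sigma$ of length $|\rho|$. Then $H_{\sigma'}=H_\rho$, and $\rho\in P_\tau$ whenever $\sigma'\preceq\tau\preceq\sigma$. Applying Claim~\ref{cl:change} at each step from $\sigma'$ to $\sigma$ gives $\E_\sigma v_\rho\le a_\rho+4q^32^{-|\rho|}T_\sigma$. Since $\sum_{\rho\in P_\sigma}2^{-|\rho|}=1$, Claim~\ref{cl:ES} and \eqref{eq:tree} yield
\[
\E_\sigma v_\Omega\le\sum_{\rho\in P_\sigma}\E_\sigma v_\rho\le2^{-L}+4q^3(T+T_\sigma).
\]
Averaging over $\sigma$, we get $\E_\mu v_\Omega\le2^{-L}+8q^3T$.

For the second term of \eqref{eq:split}, recall that $H_\sigma$ is generated by at most $2L+1$ indicators. Start from a uniform $x\in H_\sigma$ and add independent uniform multiples of these generators one at a time. Every intermediate word is uniform in $H_\sigma$, and the last one is independent of $x$. So Claim~\ref{cl:move}(b) gives
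\[
\E_\sigma|\bar g-\E_\sigma\bar g|\le4q^2(2L+1)s_\sigma .
\]
By Claim~\ref{cl:change}, $|\E_\sigma\bar g-\E_\varnothing\bar g|\le4q^3T_\sigma$. As $|\bar g-\E_\varnothing\bar g|\le1$, it follows that
\[
\Var_\mu\bar g\le\E_\mu|\bar g-\E_\varnothing\bar g|\le4q^2(2L+1)s+4q^3T\le8q^3T .
\]
Altogether $\Var_\mu g\le2^{-L}+16q^3T\le2^{-L}+32q^3Ls$.
\end{proof}

\section{Proof of the lower bounds in Theorem~\ref{thm:main}}\label{sec:lower}

In a $(q,p)$-coloring of $K_n$, each vertex has degree at least $p(n-1)/q$ in some color class, and at least $n/q$ vertices do so in the same class. The lower bounds in \cref{thm:main} and the optimality in Corollary~\ref{cor:graph} therefore follow from the next result.

\begin{theorem}\label{thm:lower}
For all integers $1\le p<q$ there are $c,\eps_0>0$ such that the following holds for sufficiently large $n$ and all $q/n\le\eps\le\eps_0$. Let $G$ be an $n$-vertex graph in which at least $n/q$ vertices have degree at least $pn/q-\sqrt n$. Then $G$ has a $(p,q,\delta n)$-rich set of size at least $\eps n$, where $\delta=c\sqrt\gamma$ if $q=2$ and $\delta=c\gamma$ if $q\ge3$.
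\end{theorem}

Let $W$ be the set of vertices of degree at least $pn/q-\sqrt n$. Call a $q$-set $Q\subseteq W$ \emph{poor} if each of its $(p+1)$-subsets has fewer than $\delta n$ common neighbors. We seek a large subset of $W$ containing no poor set. Note that $\delta\ge n^{-1/2}$ for large $n$.

For $u\in W$, let $f_u\in\R^{V(G)}$ equal $q-p$ on $N(u)$ and $-p$ elsewhere. For a poor set $Q$, the vector $f_Q=\sum_{u\in Q}f_u$ has entries $f_Q(w)=q(|N(w)\cap Q|-p)$, of absolute value at most $q^2$. Fewer than $2^q\delta n$ entries are positive, and the sum of all entries is at least $-q^2\sqrt n$. Hence
\begin{equation}\label{eq:poor}
\|f_Q\|_1\le2q^22^q\delta n+q^2\sqrt n\le B\delta n,\qquad\text{where }B=q^22^{q+2}.
\end{equation}
Let $\xi$ be a standard Gaussian vector in $\R^{V(G)}$, and put
\[
X_u=\langle\xi,f_u\rangle/\sqrt n,\qquad t=\sqrt{\log(1/\eps)},\qquad U_0=\{u\in W:X_u\ge t\}.
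\]
Each $X_u$ has variance at least $1$, and a standard Gaussian exceeds $t$ with probability $\eps^{1/2+o(1)}$ as $\eps\to0$. So if $\eps_0$ is small enough, then
\begin{equation}\label{eq:U0}
\E|U_0|\ge2\eps n .
\end{equation}

\subsection{The case when \texorpdfstring{$q\ge3$}{q>2}}

\begin{proof}[Proof of \cref{thm:lower} for $q\ge3$]
Let $\delta=\gamma/(2qB)$. If $Q$ is poor, then $\sum_{u\in Q}X_u$ has variance $\|f_Q\|_2^2/n\le q^2B\delta$ by \eqref{eq:poor}. Thus
\[
\Pr(Q\subseteq U_0)\le\Pr\Big(\sum_{u\in Q}X_u\ge qt\Big)\le e^{-t^2/(2B\delta)}=n^{-q}.
\]
Delete from $U_0$ one vertex of each poor set that it contains. By \eqref{eq:U0}, the expected number of remaining vertices is at least $2\eps n-1\ge\eps n$.
\end{proof}

\subsection{The case when \texorpdfstring{$q=2$}{q=2}}

\begin{proof}[Proof of \cref{thm:lower} for $q=2$]
Let $\delta=\sqrt\gamma/(16B)$ and $h=\lfloor\gamma^{-1/2}\rfloor$. Let $\Gamma$ be the graph of poor pairs on $W$, and suppose that it has no independent set of size at least $\eps n$.

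Choose a maximal matching $M$ of $\Gamma[U_0]$ by some fixed rule. Let $E_u$ be the event that $M$ covers $u$, and put $w_u=\Pr(E_u)$ and $w=\sum_uw_u$. The uncovered vertices of $U_0$ are independent in $\Gamma$, so $w\ge\eps n$ by \eqref{eq:U0}. Below, $u$ ranges over the vertices with $w_u>0$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_u\frac{w_u}{w}\sqrt{\log(1/w_u)}\le\sqrt{\log(n/w)}\le t .
\end{equation}

For $0\le k\le h$, define
\[
Y_{u,k}(\xi)=\max_v\big(X_u-(-1)^kX_v\big),\qquad\Phi_k=\sum_u\frac{w_u}{w}\,\E Y_{u,k},
\]
where $v$ ranges over the ends of walks of length $k$ from $u$ in $\Gamma$. For such $v$, \eqref{eq:poor} and the triangle inequality give $\|f_u-(-1)^kf_v\|_1\le kB\delta n$. The entries of this vector have absolute value at most $2$, so $X_u-(-1)^kX_v$ has variance at most $2kB\delta\le1/8$. By Fact~\ref{fact:gauss}(b), each $Y_{u,k}$ is $8^{-1/2}$-Lipschitz, and
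\begin{equation}\label{eq:Phi}
\Phi_h\le\tfrac12\sqrt{\log n}.
\end{equation}

Let $k<h$. If $uu'\in M$, then every walk from $u'$ extends to a walk from $u$, so
\[
Y_{u,k+1}(\xi)\ge X_u+X_{u'}+Y_{u',k}(-\xi)\ge2t+Y_{u',k}(-\xi).
\]
Sum this over both orientations of all edges of $M$, take expectations and divide by $w$. The result is
\[
\sum_u\frac{w_u}{w}\,\E[Y_{u,k+1}(\xi)\mid E_u]\ge2t+\sum_u\frac{w_u}{w}\,\E[Y_{u,k}(-\xi)\mid E_u].
\]
By Fact~\ref{fact:gauss}(a) and \eqref{eq:jensen}, removing the conditioning changes each of the two sums by at most $t/2$. As $-\xi$ has the same law as $\xi$, we conclude that $\Phi_{k+1}\ge\Phi_k+t$. Since $\Phi_0=0$, this gives
\[
\Phi_h\ge ht>\tfrac12\gamma^{-1/2}t=\tfrac12\sqrt{\log n},
\]
contradicting \eqref{eq:Phi}.
\end{proof}

\section{Proof of Theorem~\ref{thm:below}}\label{sec:below}

Here adjacency is defined by a sector of the complex plane, as in \cite{IJLT}, where the idea is credited to Liu, Reiher, Sharifzadeh and Staden \cite{LRSS}. We use a symmetric bilinear form, and we spend the spare density on a margin around the boundary of the sector.

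\paragraph{Construction 3.}
Let $d=\lfloor\log n/(2\log\log n)\rfloor$, and let $\Lambda$ be the set of $d$-th roots of unity, so that $|\Lambda^d|\le\sqrt n$. Label $n$ vertices as evenly as possible by the elements of $\Lambda^d$. For $z,w\in\C^d$, put $[z,w]=d^{-1/2}\sum_jz_jw_j$. Let
\[
\Sigma=\{a\in\C\setminus\{0\}:0<\arg a<2\pi p/q\},
\]
and let $\Sigma_b$ be the open set of points at distance more than $b$ from $\C\setminus\Sigma$. Fix $0<b\le1/q$ so that $\Sigma_b$ has standard complex Gaussian measure greater than $\theta$. Join two vertices with labels $z$ and $w$ if $[z,w]\in\Sigma_b$.

\begin{proof}[Proof of \cref{thm:below}]
For fixed $z\in\Lambda^d$ and uniform $w\in\Lambda^d$, the variable $[z,w]$ is a normalized sum of $d$ independent uniform elements of $\Lambda$. By the central limit theorem, the minimum degree is at least $\theta n$ for large $n$.

Let $|U|\ge\eps n$, and let $A\subseteq\Lambda^d$ be the set of labels used in $U$. It has density at least $\eps/2\ge\eps^2$. Put $t=\sqrt{\log(1/\eps)}$ and $\zeta=e^{2\pi i/q}$. Define $y\colon\R^d\to\C^d$ by $y(\xi)_j=e^{2\pi i\Psi(\xi_j)}$, where $\Psi$ is the standard normal distribution function. This map is $3$-Lipschitz, and it sends Gaussian measure to the uniform measure on the product of $d$ unit circles.

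For $r\in[q]$, let $F_r(\xi)$ be the Euclidean distance from $\zeta^ry(\xi)$ to $A$. With probability at least $\eps^2$, the point of $\Lambda^d$ nearest to $\zeta^ry(\xi)$ lies in $A$, and then $F_r\le\pi/\sqrt d\le1$. So Fact~\ref{fact:gauss}(a) gives $\E F_r\le1+6t\le8t$. Choosing $\xi$ with $\sum_rF_r(\xi)\le8qt$, we obtain $y=y(\xi)$ and $z_1,\dots,z_q\in A$ with
\[
\|z_r-\zeta^ry\|_2\le8qt\qquad\text{for all }r\in[q].
\]
Set $\delta=8q\exp(-b^2d/(512q^2t^2))$. Since $d/t^2\ge1/(3\gamma\log\log n)$, it suffices to find $q$ vertices of $U$ whose $(p+1)$-subsets have at most $\delta n$ common neighbors.

If two of the $z_r$ coincide, then $(4/q)\sqrt d\le16qt$. In that case $\delta\ge1$ and there is nothing to prove. Otherwise choose a $q$-set $Q\subseteq U$ with labels $z_1,\dots,z_q$. Apply Hoeffding's inequality to the real and imaginary parts of $[z_r-\zeta^ry,w]$. It shows that all but at most a $\delta/2$-fraction of the labels $w$ satisfy
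\[
\big|[z_r,w]-\zeta^r[y,w]\big|\le b\qquad\text{for all }r\in[q].
\]
A vertex with such a label can be adjacent to the $r$-th vertex of $Q$ only if $\zeta^r[y,w]\in\Sigma$, and this holds for at most $p$ values of $r$. Thus at most $\delta n$ vertices have more than $p$ neighbors in $Q$.
\end{proof}

\end{document}
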